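\documentclass{amsart}
\usepackage{fullpage,amssymb}

\title{Elliptic Selberg integrals of Rogers--Ramanujan type and the Schur limit of Argyres--Douglas indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}
\begin{abstract}
Maruyoshi and Song, in part with Agarwal, wrote the superconformal indices of the Argyres--Douglas theories $(A_1,A_m)$ and $(A_1,D_k)$ as elliptic Selberg integrals. Their proposal predicts that on a certain hypersurface these integrals do not depend on the nome $p$ and equal characters of vertex algebras. We prove this for all four families of integrals, in every dimension. For the two families of type $C_n$ we also compute the limit $p\to0$ off this hypersurface, and we rewrite the integrals as chains of univariate integrals. In type $C$ the key fact is that a quadratic transformation of van de Bult maps the integral to itself with $p$ replaced by $p^2$. In type $A$ we use a vanishing determinant of theta functions.
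\end{abstract}

\maketitle

This paper evaluates four families of elliptic Selberg integrals. The simplest case is
\begin{equation}\label{eqRR}
\frac{\Gamma(\sigma,\sigma^6)}{\Gamma(\sigma^2)}\,\frac{(p;p)(q;q)}{2}\oint_{|z|=1}
\frac{\Gamma(\sigma z^{\pm2},\sqrt q\,\sigma^2z^{\pm1},\sqrt q\,\sigma^{-1}z^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}{2\pi iz}
=\frac1{(q^2,q^3;q^5)},
\end{equation}
where $\Gamma$ is the elliptic gamma function with nomes $p=\sigma^5$ and $q$, and $|q|<|\sigma|^2<1$. The right hand side is a Rogers--Ramanujan product, and does not involve $p$.

These integrals come from a proposal of Maruyoshi and Song \cite{MS1,MS2}, continued with Agarwal \cite{AMS}. According to it, certain gauge theories with $\mathcal N=1$ supersymmetry flow to the Argyres--Douglas theories, which have $\mathcal N=2$ supersymmetry. The superconformal index of such a gauge theory is an elliptic hypergeometric integral with parameters $p,q,t$. The additional supersymmetry is invisible in this integral, but it makes a sharp prediction. For $t=q$ (the Schur limit) the index must be independent of $p$ \cite{GRRY} and equal the vacuum character of a vertex algebra \cite{Beem}. These characters were predicted by other means in \cite{BN,CS}. Likewise the limit $p\to0$ (the Macdonald limit) must exist, although a parameter of the integrand tends to infinity. Formulas for this limit were proposed in \cite{Song,FZ}.

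The predictions were tested in \cite{MS1,MS2,AMS} by series expansions. We know of no earlier proof, even of \eqref{eqRR}. More recently Cho and Song \cite{ChoSong} conjectured that the same indices are given by chains of univariate integrals. Huang, Ren and Wang \cite{HRW} proved this for the rank one theory $H_1$, and computed a different limit (the generalized Coulomb limit) in all ranks.

Our main result is the evaluation of the Schur limit for all four families, in all ranks and for arbitrary $p$ (Theorems \ref{thmC} and \ref{thmA}). For the two families of type $C_n$ we prove two more results. Theorem \ref{thmMac} gives the Macdonald limit, which for $(A_1,A_{2n})$ is the conjectured Andrews--Gordon series. Theorem \ref{thmchain} gives a chain of $n$ univariate integrals for the full index. This is a representation of the kind conjectured by Cho and Song, though we have not compared it term by term with their formula. We do not treat the Macdonald limit or the chain for the two families of type $A$.

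Our starting point is van de Bult's study \cite{vdB} of Selberg integrals with ten parameters, two of which form a special pair. He proved two of the quadratic transformations conjectured by Rains \cite{RLittlewood}; Rains later proved all of them \cite{RKernel}. We observe that the $(A_1,D_{2n+1})$ index is one of van de Bult's integrals, and that for $t=q$ his first transformation maps it to itself with $p$ replaced by $p^2$. It is therefore independent of $p$, and can be computed by letting $p\to0$. In type $A$ no such transformation is available, and we derive a first order difference equation instead.

Sections \ref{secnot} and \ref{secint} introduce the integrals and the results we quote, and Section \ref{secres} contains two residue calculations. The Macdonald limit and the chain are the subjects of Sections \ref{secMac} and \ref{secchain}. The evaluations are stated and proved in the last two sections.

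\section{Notation}\label{secnot}
For $0<|p|,|q|<1$ put $(x;q)=\prod_{j\ge0}(1-q^jx)$, $(x;q)_m=(x;q)/(q^mx;q)$ and
\[
(x;p,q)=\prod_{j\geq 0}(p^jx;q),\qquad \theta_p(x)=(x,p/x;p),\qquad
\Gamma_{p,q}(x)=\frac{(pq/x;p,q)}{(x;p,q)},\qquad \kappa=(p;p)(q;q).
\]
We abbreviate $\theta=\theta_p$ and $\Gamma=\Gamma_{p,q}$. A tilde refers to the nomes $(p^2,q)$, and a check to the nomes $(p^2,q^2)$. Lists of arguments and signs $\pm$ denote products. A gamma function containing the letter $z$ or $y$ of a multiple integral, without a subscript, denotes the product over all $z_j$ or $y_j$. We have
\begin{gather}
\Gamma(x,pq/x)=1,\qquad \Gamma(qx)=\theta(x)\Gamma(x),\qquad \frac1{\Gamma(x^{\pm1})}=\theta_p(x)\theta_q(1/x),\qquad \lim_{x\to1}(1-x)\Gamma(x)=\frac1\kappa,\notag\\
\Gamma(x)=\tilde\Gamma(x,px),\qquad \tilde\Gamma(x^2)=\Gamma(\pm x,\pm\sqrt q\,x),\qquad \Gamma(q)=(p;p)/(q;q).\label{eqdup}
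\end{gather}
The densities we need are $\Delta(w)=\kappa/(2\Gamma(w^{\pm2}))$ and
\[
\Delta_C^{(n)}(\tau;z)=\frac{(\kappa\Gamma(\tau))^n}{2^nn!}\prod_{i<j}\frac{\Gamma(\tau z_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{j}\frac1{\Gamma(z_j^{\pm2})},\qquad
\Delta_A^{(N)}(\tau;z)=\frac{(\kappa\Gamma(\tau))^{N-1}}{N!}\prod_{i\ne j}\frac{\Gamma(\tau z_i/z_j)}{\Gamma(z_i/z_j)}.
\]
The symbol $\int$ denotes the mean value over the unit torus. The symbol $\int_Z$ denotes the mean value over the torus $z_1\cdots z_N=Z$, $|z_1|=\dots=|z_N|$.

\section{Four families of elliptic Selberg integrals}\label{secint}
We write $\cD_k$ and $\cA_{k-3}$ for the indices of the theories $(A_1,D_k)$ and $(A_1,A_{k-3})$. In both of them the parameters are related by
\[
pq=t\sigma^k,\qquad 0<|\sigma|,|t|<1,
\]
and a square root of $t$ is fixed. The formulas below are those of \cite{MS2,AMS}, written in terms of $\sigma$. They are meant literally when $|t|$ is small enough for the coefficients of $z^{\pm1}$ to lie in the unit disc. We call this the \emph{torus range}. Elsewhere they are defined by analytic continuation.

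\subsection{The integrals of type $C$}
For $n\ge0$ put $h=\sqrt t\,\sigma^n$ and $u=\sqrt t\,\sigma^{-n}$. Then
\begin{align*}
\cD_{2n+1}(v)&=\prod_{j=1}^n\frac{\Gamma(\sigma^{2n+2j})}{\Gamma(\sigma^{2j})}\int\Delta_C^{(n)}(\sigma;z)\,\Gamma(\sigma z^{\pm2},hz^{\pm1},hv^{\pm2}z^{\pm1},uz^{\pm1}),\\
\cA_{2n}&=\prod_{j=1}^n\frac{\Gamma(\sigma^{2n+2j+2})}{\Gamma(\sigma^{2j})}\int\Delta_C^{(n)}(\sigma;z)\,\Gamma(\sigma z^{\pm2},\sqrt t\,\sigma^{n+1}z^{\pm1},\sqrt t\,\sigma^{-n}z^{\pm1}).
\end{align*}
We denote the product in front of the first integral by $C_n$. Consider the ten parameter integral
\[
F_n(\tau;t_1,\dots,t_8;y)=\int\Delta_C^{(n)}(\tau;z)\,\Gamma(\sqrt{pq/\tau}\,y^{\pm1}z^{\pm1})\prod_{r=1}^8\Gamma(t_rz^{\pm1}),\qquad \tau^{2n-3}t_1\cdots t_8=(pq)^2.
\]
By \eqref{eqdup} the factor $\Gamma(\sigma z^{\pm2})$ amounts to eight parameters. In $\cD_{2n+1}$ one of them is cancelled by $h=\sqrt{pq/\sigma}$. Hence
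\begin{equation}\label{eqDF}
\cD_{2n+1}(v)=C_nF_n(\sigma;\pm\sqrt\sigma,\pm\sqrt{q\sigma},\pm\sqrt{p\sigma},-\sqrt{pq\sigma},u;v^2).
\end{equation}

\subsection{The integrals of type $A$}
For $N\ge1$ put $\tau=\sigma^2$, $h=\sqrt t\,\sigma^{N-1}$ and $u=\sqrt t\,\sigma^{1-N}$. Then
\begin{align*}
\cD_{2N}(v,x)&=\prod_{j=2}^N\frac{\Gamma(\tau^{N+j-1})}{\Gamma(\tau^j)}\int_{xv}\Delta_A^{(N)}(\tau;z)\,\Gamma(uz^{\pm1},h(z/v^2)^{\pm1}),\\
\cA_{2N-1}(x)&=\prod_{j=2}^N\frac{\Gamma(\tau^{N+j})}{\Gamma(\tau^j)}\int_x\Delta_A^{(N)}(\tau;z)\,\Gamma(\sqrt t\,\sigma^{1-N}z^{\pm1}).
\end{align*}
In $\cD_{2N}$ we have $uh=t$ and $\tau h^2=pq$.

\subsection{Known results}
By \cite[Theorem 10.7]{RTrans}, the function $F_n$ becomes holomorphic for $0<|p|,|q|,|\tau|<1$ when it is multiplied by
\begin{equation}\label{eqpoles}
\prod_{i=0}^{n-1}\prod_{1\le r<s\le10}(\tau^it_rt_s;p,q),\qquad\text{where } t_9,t_{10}=\sqrt{pq/\tau}\,y^{\pm1}.
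\end{equation}
In \eqref{eqDF}, the factors pairing $u$ with the first seven parameters divide $\prod_i(\sigma^{2i+1}u^2;p,q)$. This product is the numerator of $\prod_i\Gamma(\sigma^{4n-2i})$, which occurs in $C_n$. Consequently
\begin{equation}\label{eqhol}
\cD_{2n+1}(v)\prod_{i=0}^{n-1}(\sigma^itv^{\pm2};p,q)\quad\text{is holomorphic for }|hv^{\pm2}|<1.
\end{equation}

We use three identities of van de Bult. Square roots in them are positive when $p,q,\tau$ are. The first is \cite[Theorem 6.1]{vdB}, which holds equally with $p$ and $q$ interchanged. If $\tau^{2n-1}t_1t_2t_3t_4=p^2q$, then
\begin{multline}\label{eqQ1}
\int\Delta_C^{(n)}(\tau;z)\,\tilde\Gamma(\tau z^{\pm2})\,\Gamma(\sqrt{pq/\tau}\,y^{\pm1}z^{\pm1})\prod_{r=1}^4\Gamma(t_rz^{\pm1})\\
=\prod_{i=0}^{n-1}\prod_{r<s}\Gamma(\tau^{2i}t_rt_s)\int\tilde\Delta_C^{(n)}(\tau^2;z)\,\tilde\Gamma(p\sqrt q\,\tau^{-1}y^{\pm1}z^{\pm1})\prod_{r=1}^4\Gamma(\sqrt{\tau/p}\,t_rz^{\pm1}).
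\end{multline}
The second is \cite[Theorem 7.1]{vdB}. If $\tau^{2n-1}t_1t_2t_3t_4=p^2q^2$, then
\begin{multline}\label{eqQ2}
\int\check\Delta_C^{(n)}(\tau;z)\,\Gamma(\sqrt\tau z^{\pm1})\,\check\Gamma(-pq\tau^{-1/2}v^{\pm2}z^{\pm1})\prod_{r=1}^4\check\Gamma(t_rz^{\pm1})\\
=\prod_{i=0}^{n-1}\prod_{r<s}\check\Gamma(\tau^{2i}t_rt_s)\int\Delta_C^{(n)}(\tau;z)\,\Gamma(\sqrt{pq/\tau}\,v^{\pm1}z^{\pm1})\prod_{r=1}^4\check\Gamma(-\sqrt\tau\,t_rz^{\pm2}).
\end{multline}
The third is the induction enabler \cite[Proposition 4.1]{vdB}. With $t_r'=\sqrt{pq}\,\tau^{1-n/2}/t_r$ it reads
\begin{equation}\label{eqIE}
F_n(\tau;t_r;v)=\Gamma(\tau^n)\prod_{i=0}^{n-2}\prod_{r<s}\Gamma(\tau^it_rt_s)\int\Delta(w)\,\Gamma(\sqrt{pq/\tau^n}\,v^{\pm1}w^{\pm1})\prod_{r=1}^8\Gamma(\tau^{\frac{n-1}2}t_rw^{\pm1})\,F_{n-1}(\tau;t_r';w).
\end{equation}

In type $A$ we need the case $m=0$ of \cite[Theorem 4.1]{RTrans}. Let $A=a_0\cdots a_N$ and $B=b_0\cdots b_N$ satisfy $AB=pq$, and let $|a_r|<|Z|^{1/N}<|b_r|^{-1}$. Then
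\begin{equation}\label{eqAbeta}
\frac{\kappa^{N-1}}{N!}\int_Z\frac{\prod_r\Gamma(a_r/z,b_rz)}{\prod_{i\neq j}\Gamma(z_i/z_j)}=\prod_{r,s}\Gamma(a_rb_s)\prod_r\Gamma\Bigl(\frac A{a_rZ},\frac{BZ}{b_r}\Bigr).
\end{equation}

\section{Remarks on residues}\label{secres}
In the Macdonald limit the parameter $u$ tends to infinity, so we need the continuation of a Selberg integral in one parameter. The following residue formula is due to van Diejen and Spiridonov \cite{vDS} in the case of six parameters. We recall the argument, which we will use again.

\begin{lemma}\label{lemres}
Let $S(u)=\int\Delta_C^{(n)}(\sigma;z)\Gamma(uz^{\pm1})\prod_r\Gamma(t_rz^{\pm1})$ for $|u|,|t_r|<1$. At a generic point $u$ with $|pu|<1$ and $|u\sigma^iq^l|\ne1$ for $0\le i<n$, $l\ge0$, its continuation equals $\sum_\lambda S_\lambda$. The sum is over all sequences $0\le\lambda_1\le\dots\le\lambda_m$, $0\le m\le n$, for which the points
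\[
z_i=u\sigma^{i-1}q^{\lambda_i}\qquad(1\le i\le m)
\]
lie outside the unit circle. To obtain $S_\lambda$, substitute these points in the integrand and replace each of the $m$ singular factors $\Gamma(q^{-d})$ by $\bigl(\kappa\prod_{j=1}^d\theta(q^{-j})\bigr)^{-1}$. Then multiply by $2^mn!/(n-m)!$ and integrate the other variables over the unit torus.
\end{lemma}
\begin{proof}
By continuity we may take $|\sigma|$ and $|q|$ multiplicatively independent. Let $|u|$ increase, and write $\sigma z_0=u$. In $S_\lambda$ the factors depending on both $u$ and a free variable $w$ are
\[
\Gamma(\sigma z_mw^{\pm1})\prod_{i=1}^m\frac{\Gamma(\sigma z_{i-1}w^{\pm1})}{\Gamma(z_iw^{\pm1})}\prod_{i=1}^m\frac{\Gamma(\sigma w^{\pm1}/z_i)}{\Gamma(w^{\pm1}/z_i)}.
\]
We have $1<|z_i|<|p|^{-1}$, so the last product has no poles with $|w|=1$. The first product is the reciprocal of a product of functions $\theta(cw^{\pm1})$ with $1<|c|<|p|^{-1}$, and has no such poles either. Thus only the poles $w^{\pm1}=\sigma z_mq^l$ cross the circle. Their residues, for the $n-m$ free variables, give the term with $\lambda_{m+1}=\lambda_m+l$. Two variables cannot both take such a residue, because the density vanishes at $w'=w^{\pm1}$.
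\end{proof}

The next lemma reduces statements about $\cA_{k-3}$ to statements about $\cD_k$. It expresses the usual Higgs mechanism relating the two theories.

\begin{lemma}\label{lemHiggs}
For $n\ge1$ and $N\ge2$ we have
\[
\lim_{v^2\to1/t}\frac{\cD_{2n+1}(v)}{\Gamma(tv^2)}=\Gamma(t)\cA_{2n-2},\qquad
\lim_{v\to\sqrt t}\frac{\cD_{2N}(v,x)}{\Gamma(t/v^2)}=\Gamma(t)\cA_{2N-3}(x).
\]
The second identity is meant in the torus range, for each Laurent coefficient in $x$.
\end{lemma}
\begin{proof}
In type $C$ it suffices to take $\max(|p|,|q|,|\sigma|)<|u|<1$. In the limit $hv^2=1/u$ and $hv^{-2}=pqu/\sigma$. Apply Lemma \ref{lemres} to the parameter $hv^2$. The term with $m=0$ is regular. The only other term has $z_1=hv^2$, and contains $\Gamma(uz_1)=\Gamma(tv^2)$. In the remaining variables the factors involving $u$ combine to
\[
\frac{\Gamma(\sigma u^{\pm1}z^{\pm1})}{\Gamma(u^{\pm1}z^{\pm1})}\,\Gamma(u^{\pm1}z^{\pm1},pqu\sigma^{-1}z^{\pm1})=\Gamma(\sigma uz^{\pm1}).
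\]
This gives the integrand of $\cA_{2n-2}$. The constant left over is
\[
\Gamma(\sigma,\sigma u^{\pm2},hu^{\pm1},pqu^2/\sigma,pq/\sigma)=\Gamma(t,\sigma^{2n})/\Gamma(\sigma^{4n}).
\]
Multiplied by $C_n$, it is $\Gamma(t)$ times the prefactor of $\cA_{2n-2}$.

In type $A$ a Laurent coefficient is an integral over $|z_1|=\dots=|z_N|=R$, with a power of $z_1\cdots z_N/v$ inserted. Here $\max(|u|,|hv^2|)<R<\min(|u|^{-1},|v^2/h|)$. As $v^2\to t$ we have $v^2/h\to u$ and $hv^2\to pqu/\tau$. Move $R$ slightly below $|u|$. The new integral is regular, while the residue at $z_1=u$ contains $\Gamma(hz_1/v^2)=\Gamma(t/v^2)$. In the limit the remaining variables carry the weight $\Gamma(\tau u/z,uz)$, and the constant is $\Gamma(\tau,u^2,pq/\tau)=1/\Gamma(\tau^{2N-1})$. Replacing $z$ by $\sigma z$ and using $1/\Gamma(\tau^N)=\Gamma(t)$ gives the result.
\end{proof}

\section{The Macdonald limit}\label{secMac}
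Letting $p\to0$ with $q$ and $t$ fixed means letting $\sigma\to0$. For $0\le\lambda_1\le\dots\le\lambda_n$ put
\[
w_\lambda=\frac{t^{\lambda_1+\dots+\lambda_n}\,q^{\lambda_1^2+\dots+\lambda_n^2}}{(q;q)_{\lambda_1}(q;q)_{\lambda_2-\lambda_1}\cdots(q;q)_{\lambda_n-\lambda_{n-1}}}.
\]

\begin{thm}\label{thmMac}
Let $n\geq1$. Fix $q$, $t$ and $v$ with $tv^{\pm2}\notin q^{\mathbb Z_{\le0}}$, and put $p=t\sigma^k/q$. Then $\cD_{2n+1}(v)$ and $\cA_{2n}$ are holomorphic at $\sigma=0$, with values
\[
\cD_{2n+1}(v)\big|_{\sigma=0}=\sum_\lambda w_\lambda\,\frac{(t^2q^{2\lambda_1};q)}{(tq^{\lambda_1},tq^{\lambda_1}v^{\pm2};q)},\qquad
\cA_{2n}\big|_{\sigma=0}=\sum_\lambda w_\lambda.
\]
\end{thm}
The second series is the one proposed for the Macdonald index in \cite{Song,FZ}.

\begin{proof}
By \eqref{eqhol}, $\cD_{2n+1}$ is holomorphic in a punctured neighborhood of $\sigma=0$. By the maximum principle it suffices to prove that it converges uniformly on a sequence of circles shrinking to $0$. We take $|\sigma|=r_0|q|^j$ with $j\to\infty$, where $r_0$ is chosen such that
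\begin{equation}\label{eqgeneric}
|t|^{e/2}r_0^{\,a}\notin|q|^{\mathbb Z}\qquad(|e|\le2,\ 0<|a|\le2n+1).
\end{equation}
All estimates below are locally uniform in $v$. Put $L=-\log|\sigma|$, $Q=-\log|q|$ and $\rho=(n,n-1,\dots,1)$. Let $\alpha$ run over the positive roots $e_i\pm e_j$ ($i<j$) and $2e_i$, whose sum is $2\rho$. Lemma \ref{lemres} gives $\cD_{2n+1}=\sum_\lambda C_nS_\lambda$, with $z_i=\sqrt t\,\sigma^{-\rho_i}q^{\lambda_i}$ for $i\le m$. There are $O(L^n)$ terms.

\emph{Approximating the factors.} We have
\[
C_n=(1+O(\sigma))\prod_{j=1}^n(t\sigma^{1-2j};q),\qquad
\Gamma(\sigma z_1^{-2})=(1+O(\sigma))(t^2q^{2\lambda_1};q)\quad(m\geq1).
\]
Every other argument $x$ of a gamma function in $S_\lambda$ satisfies $x^{\pm1}=O(\sigma^{-2n})$, so that $\Gamma(x)=(1+O(\sigma))/(x;q)$. We use the elementary estimate
\[
\log|(x;q)|=(\log^+|x|)^2/2Q+O(1+\log^+|x|).
\]
It is always valid as an upper bound. It is valid as a lower bound if $\log x$ stays away from $\log q^{\mathbb Z_{\le0}}$. For the gamma functions in the numerator this condition holds by \eqref{eqgeneric} and the hypothesis on $v$, except for the $m$ singular factors. The replacement for a singular factor $\Gamma(q^{-d})$ has logarithmic modulus $-Qd^2/2+O(L)$, which agrees with the estimate for $x=q^{-d}$.

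\emph{Bounding the terms.} Put $\xi_i=\rho_i-\lambda_iQ/L$ for $i\le m$ and $\xi_i=0$ for $i>m$. Then $\log|z_i|=L\xi_i+O(1)$, $\xi_m>0$, and $\xi_i-\xi_{i+1}\ge1$ for $i<m$. The estimates above give $\log|C_nS_\lambda|\le L^2V/2Q+O(L)$, where
\begin{align*}
V&=\sum_\alpha\bigl(\alpha(\xi)^2-(\alpha(\xi)-1)_+^2\bigr)-\sum_{i=1}^n\bigl((n-\xi_i)^2+(n+\xi_i)^2\bigr)+\sum_{j=1}^n(2j-1)^2\\
&=-2|\xi-\rho|^2+\sum_\alpha(1-\alpha(\xi))_+^2.
\end{align*}
The second form follows from $a^2-(a-1)_+^2=2a-1+(1-a)_+^2$.

Let $r=n-m$. Two kinds of roots can contribute to the last sum. The $r^2$ roots in the free variables contribute $r^2\le\sum_{i>m}\rho_i^2$. If $m\geq1$, each of the $2r+1$ roots $2e_m$ and $e_m\pm e_j$ ($j>m$) contributes at most $(1-\xi_m)_+^2$. Since $0<\xi_m\le\rho_m=r+1$, this is at most $(\rho_m-\xi_m)^2/(r+1)^2$. Therefore
\[
V\le-|\xi-\rho|^2.
\]
For $m<n$ this gives $V\le-1$. For $m=n$ it gives $\log|C_nS_\lambda|\le-Q\lambda_n^2/2+O(L)$. So we may discard all terms except those with $m=n$ and $\lambda_n\le L^{2/3}$.

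\emph{The main terms.} We now work up to a factor $1+o(1)$, uniformly in $\lambda_n\le L^{2/3}$, and write $[a,y]=(\sigma^{-a}y;q)$. The root $\alpha$ contributes $\Gamma(\sigma z^{\pm\alpha})/\Gamma(z^{\pm\alpha})$.

First let $\lambda=0$. For fixed $i<n$ the roots $e_i-e_j$ telescope to $[n-i,1]$. These factors cancel against $\Gamma(u/z_i)\sim[i-1,1]^{-1}$ for $i>1$. For fixed $i$ the roots $e_i+e_j$ with $j\ge i$ telescope to $[2\rho_i,t]/[\rho_i,t]$, and $\Gamma(uz_i)\sim[n+\rho_i,t]^{-1}$. The product of these over all $i$ is $\prod_j[2j-1,t]^{-1}$, which cancels $C_n$. What remains is
\begin{equation}\label{eqrest}
\Gamma(\sigma z_1^{-2},hz_1,hv^{\pm2}z_1).
\end{equation}

For general $\lambda$ we compare with $\lambda=0$ by means of
\[
[a,yq^l]/[a,y]\sim(-\sigma^{-a}y)^{-l}q^{-\binom l2}\qquad(a\ge1).
\]
Apart from \eqref{eqrest}, each root $\alpha$ gains a factor $\sigma^{\alpha(\lambda)}$. The root $e_i-e_{i+1}$, which contains a singular factor, also gains $1/(q;q)_{\lambda_{i+1}-\lambda_i}$. The factor $\Gamma(uz_i^{\pm1})$ gains $\sigma^{-2\rho_i\lambda_i}t^{\lambda_i}q^{\lambda_i^2}$, and for $i=1$ also $1/(q;q)_{\lambda_1}$. The powers of $\sigma$ cancel, and the product is $w_\lambda$. Finally \eqref{eqrest} tends to $(t^2q^{2\lambda_1};q)/(tq^{\lambda_1},tq^{\lambda_1}v^{\pm2};q)$. The resulting series converges absolutely, so the first formula follows.

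By \eqref{eqhol} and Lemma \ref{lemHiggs}, $\Gamma(t)\cA_{2n}$ is the mean value of $\cD_{2n+3}(v)/\Gamma(tv^2)$ on a small circle around $v^2=1/t$. On this circle we may let $\sigma\to0$. The factor $(tv^2;q)_{\lambda_1}$ then removes all terms with $\lambda_1>0$, and the second formula follows.
\end{proof}

\section{The chain transformation}\label{secchain}
The next theorem needs no relation between $p$, $q$ and $\sigma$. Since $\cD_1=1$, it writes $\cD_{2n+1}$ as a chain of $n$ univariate integrals. It is not used in the later sections.

\begin{thm}\label{thmchain}
Let $k$ be odd, $|v|=1$, and let $p$ and $q$ be small compared with $\sigma$. With the same $p,q,\sigma$ on both sides we have
\begin{align}
\cD_{k+2}(v)&=\frac{\Gamma(\sigma^k,\sigma^{2k+2})}{\Gamma(\sigma^{k+1})}\int\Delta(w)\,\Gamma(\sigma^kw^{\pm2},\sqrt{pq}\,\sigma^{-k-1}v^{\pm1}w^{\pm1})\,\cD_k(w),\label{eqchain}\\
\cA_{k-1}&=\frac{\Gamma(\sigma^{2k})}{\Gamma(\sigma^{k+1})}\,\cD_k(\sigma^{k/2}).\label{eqAD}
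\end{align}
\end{thm}
\begin{proof}
At $v^2=\sigma^k$ the parameters $hv^2$ and $u$ of $\cD_k$ multiply to $pq$ and cancel. This gives \eqref{eqAD}.

For \eqref{eqchain} we may take $p,q,\sigma$ positive and multiplicatively independent. Start from \eqref{eqDF}. Apply \eqref{eqQ1}, then \eqref{eqQ1} in the other nome followed by $z\mapsto-z$, and then \eqref{eqQ2}. Up to factors independent of $v$, we pass through the integrals $F_n(\tau;t_1,\dots,t_8;y)$ in the following table. In each step the four parameters after the semicolon serve as the $t_r$.
\[
\begin{array}{c|c|c|l}
\text{nomes}&\tau&y&\text{eight parameters}\\\hline
p,\ q&\sigma&v^2&\pm\sqrt\sigma,\ \pm\sqrt{q\sigma};\quad\pm\sqrt{p\sigma},\ -\sqrt{pq\sigma},\ \sqrt{pq}\,\sigma^{-2n-1/2}\\
p^2,\ q&\sigma^2&v^2&\pm\sigma,\ \pm p\sigma;\quad-\sqrt q\,\sigma\{1,p\},\ \sqrt q\,\sigma^{-2n}\{1,p\}\\
p^2,\ q^2&\sigma^4&-v^2&\sigma^2\{1,p,q,pq\};\quad-\sigma^{1-2n}\{1,p,q,pq\}\\
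p,\ q&\sigma^4&v&\pm\sigma^{3/2-n}\{1,\sqrt p,\sqrt q,\sqrt{pq}\}
\end{array}
\]
In every row, a product of two of the eight parameters is negative or contains a non-integral power of one of the nomes. So for generic $v$ the poles \eqref{eqpoles} are avoided, and all prefactors are finite and nonzero.

Call the last integral $E_n(v)$, and apply \eqref{eqIE} to it. The $t_r'$ are the parameters of $E_{n-1}$, and the eight gamma functions of $w$ combine to $\Gamma(\sigma^{2n-1}w^{\pm2})$. The unit circle is a valid contour for $w$. Indeed, by \eqref{eqpoles} no pole in $w$ meets it on the connected region $|pq|<|\tau^{(n-1)/2}t_r|<1$, $|pq|<|\tau|^n$. This region contains our parameters, as well as parameters for which all contours in \eqref{eqIE} are unit circles. Taking $k=2n-1$, we see that the two sides of \eqref{eqchain} agree up to a factor independent of $v$.

To find this factor put $c=\sqrt{pq}\,\sigma^{-k-1}$ and $t=pq\sigma^{-k-2}$. Divide both sides by $\Gamma(tv^2)$ and let $v^2\to1/t$. On the right only the poles $w^{\pm1}=cv$ cross the circle. They add to the integral the term
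\[
\frac{\Gamma(c^2,v^{-2},\sigma^kw^{\pm2})}{\Gamma(w^{-2})}\,\cD_k(w)\Big|_{w=cv},
\]
in which $\sigma^kw^2=tv^2$. Since $c^2\sigma^{2k+2}=pq$, the limit of the right hand side is $\Gamma(t)\cA_{k-1}$ by \eqref{eqAD}. By Lemma \ref{lemHiggs} the left hand side has the same limit, so the factor is $1$.
\end{proof}

\section{The first evaluation}
From now on $t=q$, that is, $p=\sigma^k$. We regard the integrals as functions of $\sigma$ and $q$.

\begin{thm}\label{thmC}
Let $k\ge3$ be odd and $p=\sigma^k$. Then
\[
\cD_k(v)=\frac{(q^k,q^kv^{\pm2};q^k)}{(q,qv^{\pm2};q)},\qquad
\cA_{k-3}=\frac{(q,q^{k-1},q^k;q^k)}{(q;q)}.
\]
\end{thm}
These are the vacuum characters of $\widehat{\mathfrak{sl}}_2$ at level $-2+2/k$ and of the $(2,k)$ Virasoro minimal model, as predicted in \cite{CS}. Equation \eqref{eqRR} is the case $k=5$ of the second formula. The independence of $p$ rests on the following doubling transformation.

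\begin{prop}\label{propdouble}
For odd $k$ and $t=q$, the function $\cD_k(v)$ is invariant under $\sigma\mapsto\sigma^2$.
\end{prop}
\begin{proof}
Let $k=2n+1$. We may take $|v|=1$, $\sigma$ and $q$ positive, and $q<\sigma^{4n}$, so that all contours are unit circles. By \eqref{eqDF}, the integral $\cD_k/C_n$ is the left hand side of \eqref{eqQ1} with $\tau=\sigma$, $y=v^2$ and
\[
(t_1,t_2,t_3,t_4)=(\sigma^{n+1},\,-\sigma^{n+1},\,-\sqrt q\,\sigma^{n+1},\,\sqrt q\,\sigma^{-n}).
\]
Let $\tilde h=\sqrt q\,\sigma^{2n}$ and $\tilde u=\sqrt q\,\sigma^{-2n}$ be the values of $h$ and $u$ at $\sigma^2$. On the right hand side of \eqref{eqQ1} the special pair is $\tilde hv^{\pm2}$, and the numbers $\sqrt{\sigma/p}\,t_r$ are $\pm\sigma$, $-\sqrt q\,\sigma$ and $\tilde u$. Since $\Gamma(x)=\tilde\Gamma(x,px)$, they give the eight parameters
\[
\pm\sigma,\quad\pm p\sigma,\quad-\sqrt q\,\sigma,\quad-p\sqrt q\,\sigma,\quad\tilde u,\quad p\tilde u=\sqrt q\,\sigma.
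\]
These are exactly the parameters in \eqref{eqDF} with $(p,\sigma)$ replaced by $(p^2,\sigma^2)$.

It remains to compare the constants. Let $e$ run over $1,3,\dots,2n-1$. The prefactor in \eqref{eqQ1} is
\[
\prod_e\Gamma(-p\sigma^e,\pm p\sqrt q\,\sigma^e,\pm\sqrt q\,\sigma^e,-q\sigma^e).
\]
The reflection equation gives $C_n=\prod_e\Gamma(p\sigma^e,q\sigma^e)$. By \eqref{eqdup}, the product of these two expressions is $\prod_e\tilde\Gamma(p^2\sigma^{2e},q\sigma^{2e})$. This is the value of $C_n$ at $\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $k=2n+1$ and $|v|=1$. By \eqref{eqhol} and Theorem \ref{thmMac}, $\cD_k(v)$ is holomorphic for $|\sigma|<1$. By Proposition \ref{propdouble} it equals its value at $\sigma=0$, which is
\[
\frac{(q^2;q)}{(q,qv^{\pm2};q)}\sum_{0\le\lambda_1\le\dots\le\lambda_n}\frac{q^{\sum_i(\lambda_i^2+\lambda_i)}\,\beta_{\lambda_1}}{\prod_{i<n}(q;q)_{\lambda_{i+1}-\lambda_i}},\qquad\beta_m=\frac{(qv^{\pm2};q)_m}{(q^2;q)_{2m}}.
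\]
Applying the $q$-binomial theorem to $(v^2;q)_{m+1}(qv^{-2};q)_m$ gives
\[
\beta_m=\sum_{r=0}^m\frac{\alpha_r}{(q;q)_{m-r}(q^2;q)_{m+r}},\qquad\alpha_r=(-1)^rq^{\binom{r+1}2}\,\frac{v^{-2r}-v^{2r+2}}{1-v^2}.
\]
For any two sequences related in this way, the Bailey chain \cite{Andrews} states that the multiple sum above equals $(q^2;q)^{-1}\sum_rq^{n(r^2+r)}\alpha_r$. By Jacobi's triple product identity, $\sum_rq^{n(r^2+r)}\alpha_r=(q^k,q^kv^{\pm2};q^k)$. This proves the first formula. By Lemma \ref{lemHiggs} and \eqref{eqdup} we have $\cA_{k-3}=(q;q)^2\lim_{v^2\to1/q}(1-qv^2)\cD_k(v)$, which gives the second.
\end{proof}

\section{The second evaluation}
In this section $\tau=\sigma^2$, $u$ and $h$ are as in the definition of $\cD_{2N}$, and $Z=z_1\cdots z_N$.

\begin{thm}\label{thmA}
Let $N\ge2$, $p=\tau^N$ and $|v|=|x|=1$. In the torus range we have
\[
\cD_{2N}(v,x)=\frac{(q^N,q^N,q^Nv^{\pm2};q^N)}{(q,q,qv^{\pm2};q)\,(q^{N/2}v^{\pm1}x^{\pm1};q^N)},\qquad
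\cA_{2N-3}(x)=\frac{(q,q^{N-1},q^N,q^N;q^N)}{(q,q;q)\,(q^{(N\pm1)/2}x^{\pm1};q^N)}.
\]
\end{thm}
By Kronecker's identity these are product forms of the series predicted in \cite{BN}. We need two lemmas. The first is the enhancement of flavor symmetry predicted in \cite{AMS}, and holds for all $t$. Its proof follows the familiar method of computing a double integral in both orders.

\begin{lemma}\label{lemrefl}
We have $\cD_{2N}(v,x)=\cD_{2N}(1/v,x)$.
\end{lemma}
\begin{proof}
By analytic continuation we may take $|\tau|^N<|v^2|<1$, $|x|=1$ and $t$ small. Integrate
\[
\frac{\prod_{i,j}\Gamma(z_i/y_j,\tau y_j/z_i)\;\Gamma(uy,h/y,hz,u/z)}{\prod_{i\ne j}\Gamma(y_i/y_j,z_i/z_j)}
\]
over the tori $z_1\cdots z_N=xv$ and $y_1\cdots y_N=x/v$. Since $\tau^Nuh=pq$, we can use \eqref{eqAbeta} for either set of variables. Integrating over $y$ replaces the factors containing $y$ by
\[
\frac{N!}{\kappa^{N-1}}\,\Gamma(t,v^2,\tau^Nv^{-2})\prod_{i,j}\Gamma(\tau z_i/z_j)\;\Gamma(uz,\tau h/z,hv^2/z,hz/v^2).
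\]
As $\Gamma(\tau h/z,hz)=1$, this leaves a multiple of $\cD_{2N}(v,x)$. Integrating over $z$ replaces the factors containing $z$ by
\[
\frac{N!}{\kappa^{N-1}}\,\Gamma(t,v^2,\tau^Nv^{-2})\prod_{i,j}\Gamma(\tau y_i/y_j)\;\Gamma(u/y,\tau hy,hv^2y,h/(v^2y)).
\]
This leaves the same multiple of $\cD_{2N}(1/v,x)$.
\end{proof}

For $I\subset\{1,\dots,N\}$, $\nu\in\mathbb C^*$ and a function $\phi$, put
\[
A_I(z)=\prod_{i\in I,\,j\notin I}\frac{\theta(\tau z_i/z_j)}{\theta(z_i/z_j)},\qquad
\Xi[\phi]=\sum_I(-1)^{|I|}\tau^{\binom{|I|}2}\,\theta(\tau^{|I|}Z/\nu)\,A_I(z)\prod_{i\in I}\phi(z_i).
\]
The $A_I$ are the coefficients of the Ruijsenaars operators \cite{Ruij}. Let $\Theta_\nu$ be the $N$-dimensional space of holomorphic functions on $\mathbb C^*$ with $f(pw)=(-1)^N\nu w^{-N}f(w)$.

\begin{lemma}\label{lemdet}
If $0\neq f\in\Theta_\nu$ and $\phi(w)=f(w)/f(\tau w)$, then $\Xi[\phi]=0$. If $\tau^N=p$, then
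\begin{equation}\label{eqvanish}
\sum_{|I|=r}A_I(z)\prod_{i\in I}z_i=0\qquad(0<r<N).
\end{equation}
\end{lemma}
\begin{proof}
For a basis $f_1,\dots,f_N$ of $\Theta_\nu$, the determinant $\det(f_j(z_i))$ is a nonzero constant times $\theta(Z/\nu)W$, where $W=\prod_{i<j}z_j\theta(z_i/z_j)$; see \cite{RS}. Expanding by rows, we find that
\[
\det\bigl(f_j(z_i)-\phi(z_i)f_j(\tau z_i)\bigr)
\]
is the same constant times $W\,\Xi[\phi]$. For the first claim choose $f_1=f$, so that a column vanishes.

If $\tau^N=p$, the operator $Tf(w)=wf(\tau w)$ preserves $\Theta_\nu$. This space is the sum of $N$ lines, according to the exponents of the Laurent series modulo $N$, and $T$ permutes these lines cyclically. Hence $\det(1-\zeta T)$ contains only the powers $\zeta^0$ and $\zeta^N$. For $\phi(w)=\zeta w$ we have $\Xi[\phi]=\theta(Z/\nu)\det(1-\zeta T)$, and comparing coefficients of $\zeta^r$ gives \eqref{eqvanish}.
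\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By analytic continuation we may assume $|q|<|p|^2$. Note that $uh=q$ and $h=pu/\tau$. For $e$ holomorphic on $\mathbb C^*$ define
\[
\mathcal L[e]=\oint_{|x|=1}\cD_{2N}(v,x)\bigl(e(x)-q^Nx^{-2}e(q^{-N}x)\bigr)\frac{dx}{2\pi ix}.
\]
Put $x_\pm=q^{-N/2}v^{\pm1}$ and $\mathcal R(v)=1/\bigl((q;q)^2\theta_q(v^{-2})\bigr)$. The main step is to prove that
\begin{equation}\label{eqL}
\mathcal L[e]=\mathcal R(v)\,e(x_-)\qquad\text{if $e$ vanishes on }x_+p^{\mathbb Z}.
\end{equation}
Such an $e$ has the form $e(x)=\theta(xv/\nu)G(xv)$, with $\nu=pq^{-N/2}v^2$ and $G$ holomorphic on $\mathbb C^*$. For fixed $G$ both sides of \eqref{eqL} are meromorphic in $v$. So we may take $v$ generic with $1<|v^2|<|\tau|^{-1}$, and choose $R$ with $|h|^{-1}<R<|v^2/h|$.

We introduce a parameter $b$, which will tend to $u$, and put
\[
\omega(w)=\Gamma(u/w,\,bw,\,hv^2/w,\,hw/v^2),\qquad
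\phi(w)=-\frac{\omega(qw)}{\tau hw\,\omega(w)}=\frac{\theta(bw)\,\theta(uw/(\tau v^2))}{\theta(hw)\,\theta(uw/v^2)}.
\]
At $b=u$ we have $\phi(w)=f(w)/f(\tau w)$, where $f(w)=\theta(uw/(\tau v^2))\prod_{j=0}^{N-2}\theta(u\tau^jw)$ lies in $\Theta_\nu$. By Lemma \ref{lemdet}, $\Xi[\phi]$ vanishes at $b=u$. Let $c_N$ be the prefactor of $\cD_{2N}$. For $|b|<1/R$ let $J(b)$ be the mean value of
\[
c_N\,\Delta_A^{(N)}(\tau;z)\prod_i\omega(z_i)\;\Xi[\phi]\,G(Z)
\]
over $|z_1|=\dots=|z_N|=R$. We compute the continuation of $J$ to $b=u$ in two ways.

\emph{First computation.} For $|b|<1/R$ the function $\omega$ is holomorphic on $|q|R\le|w|\le R$. Consider the term of $\Xi[\phi]$ indexed by $I$, and replace $z_i$ by $z_i/q$ for $i\in I$. This turns $\Delta_A^{(N)}A_I(z)$ into $\Delta_A^{(N)}A_I(1/z)$. For $i\in I$, $j\notin I$ and $y=z_i/z_j$, the latter contains the factor $\Gamma(\tau y,q\tau/y)\theta_q(y)$, which is holomorphic for $|q|\le|y|\le1$. So we can move the contours back to radius $R$.

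The terms with $|I|=r$ now add up to the integral of a function independent of $I$ times $\sum_{|I|=r}A_I(1/z)\prod_{i\in I}z_i^{-1}$. By \eqref{eqvanish} this is zero for $0<r<N$. Put $E(Z)=\theta(Z/\nu)G(Z)$. The terms $r=0$ and $r=N$ give
\[
J(b)=c_N\int\Delta_A^{(N)}(\tau;z)\prod_i\omega(z_i)\,\bigl(E(Z)-v^2q^NZ^{-2}E(q^{-N}Z)\bigr),
\]
where we have moved all contours to the unit circle. This is holomorphic for $0<|b|<1$. Writing $Z=xv$, we obtain $J(u)=\mathcal L[e]$.

\emph{Second computation.} Keep the radius $R$ and let $|b|$ increase to $|u|$. As in Lemma \ref{lemres}, we collect residues at
\[
z_i=\tau^{1-i}/b\qquad(1\le i\le m).
\]
After $m$ such residues, the gamma functions depending on both $b$ and a free variable $w$ are
\[
\Gamma(\tau^mbw,\tau/(bw))\big/\Gamma(\tau^{1-m}/(bw)).
\]
The sum $\Xi[\phi]$ can have further poles at $w=p^jz_i$ with $j\ne0$. Since $|qu|^{-1}>|pu|^{-1}>R$, the only pole that crosses the circle is $w=\tau^{-m}/b$. At $b=u$ we have $|z_N|=|h|^{-1}<R$, so all values $0\le m\le N$ occur.

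The terms with $m<N$ are regular at $b=u$, because $\theta(hz_i)=\theta(\tau^{N-i})\ne0$ for $i<N$. They contain the factor $\Xi[\phi]$, so they vanish at $b=u$.

In the term $m=N$, take $b\ne u$. Then $\phi(z_1)=0$, and $A_I=0$ whenever $i\in I$ and $i-1\notin I$ for some $i>1$. So only $I=\emptyset$ contributes, and $\Xi[\phi]=\theta(Z/\nu)$. Now let $b\to u$, so that $Z\to q^{-N/2}$. The term becomes $e(x_-)$ times the iterated residue of $c_N\Delta_A^{(N)}\prod_i\omega(z_i)$. After telescoping, this residue is
\[
\frac{c_N}\kappa\prod_{j=2}^N\Gamma(\tau^j)\prod_{i=0}^{N-1}\Gamma(u^2\tau^i,\,qv^2\tau^i,\,v^{-2}\tau^i)
=\frac{\Gamma(q,qv^2,v^{-2})}\kappa=\mathcal R(v).
\]
This proves \eqref{eqL}.

\emph{Conclusion.} Take $v$ generic with $|v|=1$. By Lemma \ref{lemrefl}, equation \eqref{eqL} also holds with $v$ replaced by $1/v$, for the same functional $\mathcal L$. The discrete sets $x_+p^{\mathbb Z}$ and $x_-p^{\mathbb Z}$ are disjoint. So every holomorphic function on $\mathbb C^*$ is the sum of one vanishing on the first set and one vanishing on the second. Therefore
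\begin{equation}\label{eqL2}
\mathcal L[e]=\mathcal R(v)\,e(x_-)+\mathcal R(1/v)\,e(x_+)\qquad\text{for all }e.
\end{equation}

Let $\Pi(x)$ be the product claimed for $\cD_{2N}$. It satisfies $\Pi(q^Nx)=q^Nx^2\Pi(x)$. Its poles in $1<|x|<|q|^{-N}$ are $x_\pm$, and $(1-x/x_\mp)\Pi(x)\to\mathcal R(v^{\pm1})$ as $x\to x_\mp$. By Cauchy's theorem, \eqref{eqL2} therefore also holds with $\Pi$ in place of $\cD_{2N}$. Taking $e(x)=x^{-m}$, we find that the Laurent coefficients $d_m$ of $\cD_{2N}-\Pi$ satisfy
\[
d_{m+2}=q^{-N(m+1)}d_m.
\]
These coefficients are bounded, so they all vanish. This proves the first formula. By Lemma \ref{lemHiggs} and \eqref{eqdup} we have $\cA_{2N-3}(x)=(q;q)^2\lim_{v\to\sqrt q}(1-q/v^2)\Pi(x)$, which gives the second.
\end{proof}

\end{document}
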